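\documentclass[12pt,aps,pre,preprint]{revtex4-2}
\usepackage{amsmath,amssymb,bm}

\newcommand{\x}{\bm{x}}
\newcommand{\y}{\bm{y}}
\newcommand{\uu}{\bm{u}}
\newcommand{\e}{\bm{e}}
\newcommand{\ez}{\bm{e}_z}
\newcommand{\n}{\bm{n}}
\newcommand{\X}{\bm{X}}
\newcommand{\F}{\bm{F}}
\newcommand{\U}{\bm{U}}
\newcommand{\J}{\bm{J}}
\newcommand{\A}{\bm{A}}
\newcommand{\B}{\bm{B}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{Compression, stretching, and the modulus in extended self similarity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
From incompressibility and homogeneity alone we prove that negative and positive longitudinal velocity increments control each other. Their moments of any order $p\ge1$, at any two separations $r$ and $s$ and any Reynolds number, obey $D_p^\mp(r)\le(4+2r/s)^pD_p^\pm(s)$. An explicit flow shows that the constant is the best possible for all $r\le s$. At equal separations it is $6$, compared with $2$ for velocity gradients. For $p<1$ no such comparison exists. It follows that compression and stretching have the same asymptotic scaling exponents. It also follows that the modulus is not essential for extended self similarity (ESS): either half of the increment distribution gives the same ESS relations, up to factors independent of scale and Reynolds number. These sign definite moments cannot decay towards large scales, whereas signed odd order moments always do.
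\end{abstract}

\maketitle

\section{Introduction}

Extended self similarity (ESS, \cite{ben93}) extracts scaling exponents from short scaling ranges by plotting one structure function against another. Its input is the longitudinal velocity increment
\begin{equation}
v(\x,\e;r)=[\uu(\x+r\e)-\uu(\x)]\cdot\e ,
\label{inc}
\end{equation}
written $v(r)$ for short, where $\e$ is a unit vector. One may form the signed moments $D_p=\la v^p\ra$ or the moments with the modulus, $D_p^*=\la|v|^p\ra$. Both are built from the one-sided structure functions
\begin{equation}
D_p^\pm(r)=\la v_\pm(r)^p\ra,\qquad v_\pm=\max(\pm v,0),
\label{dpm}
\end{equation}
which measure stretching ($+$) and compression ($-$). We have $D_p^*=D_p^++D_p^-$ and, for odd $p$, $D_p=D_p^+-D_p^-$. The third order is singled out by Kolmogorov's equation \cite{fri95}, which for isotropic turbulence well below the stirring scale reads
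\begin{equation}
D_3^-(r)-D_3^+(r)=\frac45\,\epsilon r-6\nu\frac{dD_2}{dr}.
\label{kol}
\end{equation}
Here $\epsilon$ is the dissipation rate and $\nu$ the viscosity. The equation fixes the difference of the two halves, while ESS is usually done with their sum.

That the choice matters was stressed in ref.\ \cite{sto93}. Grossmann, Lohse, and Reeh \cite{glr97} concluded from a simulation at $Re_\lambda=110$ that the modulus is essential. They observed that ESS mainly gains range at large scales, where $D_2$ and $D_3^*$ both level off while $D_3$ falls to zero. The role of the sign was later examined for temperature data \cite{aiv04}, and the gain due to ESS was explained for the Burgers equation \cite{cha10}.

How the two halves are related to {\it each other} has remained a matter of models and data. In Burgers turbulence with smooth forcing their exponents differ completely: $D_p^+\propto r^p$ and $D_p^-\propto r$ for $p>1$ \cite{bec07}. The ramp model \cite{vai94} makes compression the more intermittent side in Navier-Stokes turbulence, too, and separate exponents for the two sides were studied in ref.\ \cite{sre96}. Simulations at high Reynolds number show that high order moments come almost entirely from the negative side \cite{sre22}. The four-fifths law and the moment inequalities at one scale leave great freedom for the exponents \cite{ham26}, but they make no further use of incompressibility.

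In this paper we show that incompressibility ties the two halves together. {\it For every homogeneous incompressible flow, all $r,s>0$, and all real $p\ge1$,}
\begin{equation}
D_p^-(r)\le C^p\,D_p^+(s),\qquad D_p^+(r)\le C^p\,D_p^-(s),\qquad C=4+\frac{2r}{s}.
\label{main}
\end{equation}
{\it For each $r\le s$, no smaller $C$ is valid for all flows and all $p\ge1$.} We derive eq.\ (\ref{main}) from a flux balance, work out what it means for scaling exponents and for ESS, and then construct the flows which prove optimality.

The closest exact results known to us concern gradients or two-sided norms. Betchov \cite{bet56} bounded the skewness of velocity derivatives by using that the strain is traceless. Longitudinal increments {\it with} the modulus control the full increments, through a fractional Korn inequality \cite{sco18} or, at second order, through incompressibility \cite{dri21}. Ref.\ \cite{con26} uses longitudinal increments over a range of distances to control the mollified strain of a solenoidal field, and recalls that a one-sided bound on a traceless strain is a two-sided one. Eq.\ (\ref{main}) is a one-sided statement at a single finite separation, with the sharp constant.

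Throughout, $\uu$ is a statistically homogeneous random field in three dimensions with $\dv\uu=0$ and $\la|\uu|\ra<\infty$. The brackets denote the ensemble average together with a uniform average over $\e$. The latter is redundant for isotropic flow, but isotropy is not assumed. A single periodic field, averaged over its box, is a special case.

\section{Flux balance for a capsule}

Let $\uu$ first be smooth. Consider the segment from $\x$ to $\x+r\e$ and the surface $\Sigma$ of all points at distance $s$ from it. This capsule consists of a cylinder and two hemispheres and has the area
\begin{equation}
|\Sigma|=4\pi s^2+2\pi rs=\pi s^2\,C .
\end{equation}
Each of its points can be written as $\y+s\n$, where $\y$ is the nearest point of the segment and $\n$ is the outward normal. The normal velocity there is
\begin{equation}
\uu(\y+s\n)\cdot\n=v(\y,\n;s)+\uu(\y)\cdot\n .
\label{normal}
\end{equation}
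We integrate over $\Sigma$. The left hand side gives zero by Gauss' theorem. The last term gives zero on every ring of the cylinder, because $\y$ is fixed on a ring and $\n$ averages out. On the hemispheres $\y$ is an end point of the segment, and $\int\n\,dA$ equals $-\pi s^2\e$ at $\x$ and $+\pi s^2\e$ at $\x+r\e$. The last term thus contributes $\pi s^2\,v(\x,\e;r)$, and we obtain the identity
\begin{equation}
-v(\x,\e;r)=C\,\frac1{|\Sigma|}\int_\Sigma v(\y,\n;s)\,dA .
\label{flux}
\end{equation}
It holds for each realization. The fluid displaced by a compression at separation $r$ must leave the capsule, and in doing so it produces stretching at separation $s$.

Since all weights in eq.\ (\ref{flux}) are positive, Jensen's inequality gives, for any convex function $\Phi\ge0$,
\begin{equation}
\Phi\big(-v(\x,\e;r)\big)\le\frac1{|\Sigma|}\int_\Sigma\Phi\big(Cv(\y,\n;s)\big)\,dA .
\end{equation}
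Now we average. By homogeneity, the ensemble mean of the integrand depends on $\n$ but not on $\y$. If $\e$ is uniform on the sphere and the surface point is uniform on $\Sigma$, the distribution of $\n$ is rotation invariant and hence uniform. Therefore
\begin{equation}
\big\la\Phi\big(-v(r)\big)\big\ra\le\big\la\Phi\big(Cv(s)\big)\big\ra
\qquad\text{for every convex }\Phi\ge0 .
\label{convex}
\end{equation}
In the language of probability theory, $-v(r)$ is smaller than $Cv(s)$ in the convex order \cite{sha07}. The choices $\Phi(t)=t_+^p$ and $\Phi(t)=t_-^p$, which are convex for $p\ge1$, give eq.\ (\ref{main}).

Smoothness can be dropped, so that limits of infinite Reynolds number are covered. Convolve $\uu$ with a smooth nonnegative kernel of unit mass and small support, and apply eq.\ (\ref{convex}) to the result. By Jensen's inequality and homogeneity, the smoothing does not increase the right hand side. As the support shrinks, the smoothed increments converge in the mean, and along a subsequence almost surely. Fatou's lemma then gives eq.\ (\ref{convex}) for $\uu$ itself.

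\section{$D_p^+$ and $D_p^-$ resulting from the flux balance}

By eq.\ (\ref{main}), if $D_p^*$ is positive and finite at one separation, then $D_p^+$ and $D_p^-$ are so at all separations. We assume this from now on. Putting $s=r$ we find
\begin{equation}
6^{-p}\le\frac{D_p^-(r)}{D_p^+(r)}\le6^p,\qquad
1+6^{-p}\le\frac{D_p^*(r)}{D_p^\pm(r)}\le1+6^p .
\label{ratio}
\end{equation}
These bounds hold in the viscous subrange, in the inertial subrange, and at the stirring scale alike.

Let $\Delta$ denote the change of a quantity between two separations $r_1<r_2$. The two bounds on $D_p^*/D_p^\pm$ differ by the factor $6^p$, so
\begin{equation}
\big|\Delta\ln D_p^\pm-\Delta\ln D_p^*\big|\le p\ln6 .
\label{chord}
\end{equation}
The mean slopes of $\ln D_p^\pm$ and $\ln D_p^*$ vs $\ln r$ therefore differ by at most $p\ln6/\ln(r_2/r_1)$. Asymptotic exponents are limits of such slopes as $r_2/r_1\to\infty$, along any sequence of flows and Reynolds numbers. If one of the three limits exists, all do, and
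\begin{equation}
\zeta_p^+=\zeta_p^-=\zeta_p^*\qquad\text{for all }p\ge1 .
\label{equal}
\end{equation}
A model in which the two signs have different asymptotic exponents at some order $p\ge1$ cannot be realized by a homogeneous incompressible flow. In particular, if the exponents saturate at large $p$, as recently reported for longitudinal increments in a shear layer \cite{gup26}, they do so on both sides and at the same value.

There is no conflict with ref.\ \cite{sre22}. Eq.\ (\ref{ratio}) allows the dominance of the negative side to grow exponentially with $p$. At fixed $p$, however, it cannot grow without bound with decreasing scale or increasing Reynolds number. For odd $p$,
\begin{equation}
|D_p(r)|\le\frac{6^p-1}{6^p+1}\,D_p^*(r),
\end{equation}
so the modulus never becomes a vanishing correction, as it does in Burgers turbulence. Likewise, eq.\ (\ref{kol}) turns into a bound on stretching alone,
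\begin{equation}
D_3^+(r)\ge\frac1{215}\left(\frac45\,\epsilon r-6\nu\frac{dD_2}{dr}\right).
\end{equation}
An energy cascade thus requires $\zeta_3^+\le1$. It cannot consist of smooth ramps and sharp cliffs only.

The tails of the distribution are tied together as well. Take $\Phi(t)=(t-6t_0)_+$ in eq.\ (\ref{convex}) with $s=r$ and use Markov's inequality. For all $t_0\ge0$ and $a>0$,
\begin{equation}
\mathrm{Prob}\{v<-6(t_0+a)\}\le\frac1a\int_{t_0}^\infty\mathrm{Prob}\{v>t\}\,dt ,
\end{equation}
and the same holds with $v$ replaced by $-v$. If one tail decays like $\exp[-(t/\sigma)^\alpha]$, the other decays at least like $\exp[-(t/6\sigma)^\alpha]$, to leading order in the exponent. Stretched exponential tails must therefore have the same $\alpha$.

\section{Is the modulus needed for ESS?}

We first compare the three sign definite versions of ESS. Consider the compensated quantity $\ln D_p^*-\xi\ln D_3^*$ on any set of separations and flows, and suppose that it varies there by at most $M$. By eq.\ (\ref{ratio}), the one-sided quantities $\ln D_p^\pm-\xi\ln D_3^\pm$ then vary on the same set by at most
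\begin{equation}
M+(p+3|\xi|)\ln6 .
\label{tol}
\end{equation}
The converse holds with the same bound. The added term depends neither on the length of the range nor on the Reynolds number.

For the ESS slopes $\xi_p^\sigma=\Delta\ln D_p^\sigma/\Delta\ln D_3^\sigma$, with $\sigma=*,+,-$, eq.\ (\ref{chord}) gives
\begin{equation}
|\xi_p^\pm-\xi_p^*|\le\frac{(p+3|\xi_p^*|)\ln6}{\Delta\ln D_3^*-3\ln6}
\label{xi}
\end{equation}
whenever the denominator is positive. Either half of the distribution thus has the same asymptotic ESS exponents as the modulus.

Next we turn to the large scales. Adding the two inequalities (\ref{main}), or combining either with eq.\ (\ref{ratio}), we get
\begin{equation}
D_p^*(s)\ge6^{-p}D_p^*(r),\qquad D_p^\pm(s)\ge36^{-p}D_p^\pm(r)\qquad\text{for all }s\ge r .
\label{floor}
\end{equation}
A sign definite structure function can never fall below a universal fraction of any value it has reached at smaller scales. This holds whatever large eddies the forcing or a periodic box may produce.

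Signed moments behave in the opposite way. {\it If $p$ is odd and $\la|\uu|^{2p}\ra<\infty$, then $D_p(s)\to0$ as $s\to\infty$.} To see this, expand $v^p$. This gives a finite sum of terms
\begin{equation}
e_{i_1}\cdots e_{i_p}\,Q_1(\x)\,Q_2(\x+s\e),
\end{equation}
where $Q_1$ and $Q_2$ are monomials in the velocity components. They are jointly homogeneous and have finite variance. Hence the ensemble mean of their product is $\int\exp(is\,\bm{k}\cdot\e)\,dm(\bm{k})$, with a finite cross spectral measure $m$. The average of $e_{i_1}\cdots e_{i_p}\exp(is\,\bm{k}\cdot\e)$ over $\e$ is bounded by one. It vanishes for $\bm{k}=0$ because $p$ is odd, and for $\bm{k}\ne0$ it tends to zero by the Riemann-Lebesgue lemma. Dominated convergence proves the claim.

We conclude that, for any $q\ge1$ and $\xi>0$, the compensated plot $D_q^*/|D_p|^\xi$ {\it diverges} towards large scales. In contrast, $D_q^*/(D_p^*)^\xi$ and $D_q^\pm/(D_p^\pm)^\xi$ stay between two positive constants for $s\ge r$, provided that also $\la|\uu|^q\ra<\infty$. The different large scale behavior to which ref.\ \cite{glr97} traced its findings is thus a property of every such flow. It requires neither Gaussian statistics nor decorrelation. What destroys ESS there is the {\it subtraction} of two terms which both stay bounded away from zero. Taking the modulus is one way to avoid it, and keeping only one sign is another.

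\section{Finite separations vs gradients}

For the longitudinal derivative $g$ of a smooth flow, eq.\ (\ref{main}) yields a smaller constant. Divide by $r^p$, let $r\to0$ at fixed $s/r$, and then let $s/r\to0$. The result is $\la g_\mp^p\ra\le2^p\la g_\pm^p\ra$. This reflects the familiar extreme of axisymmetric strain, with eigenvalues $1,1,-2$. One might therefore suspect that the factor $6$ is an artifact of the capsule. It is not.

{\it Let $r\le s$ and $C'<4+2r/s$. There is a smooth, bounded, homogeneous, isotropic, incompressible field for which $D_p^-(r)>C'^{\,p}D_p^+(s)$ for all sufficiently large $p$.} Reversing $\uu$ gives the corresponding statement for the other inequality.

We choose units with $s=1$, so $0<r\le1$. The aim is a flow whose increments at unit distance never exceed $1$, but which contains a compression $-(4+2r)$ at distance $r$. It consists of a straining flow and two thin jets, placed at $\A=-(r/2)\ez$ and $\B=(r/2)\ez$.

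\subsection{The straining flow}

Write $\x=(\X,z)$ with $\X$ horizontal and $\rho=|\X|$. Define
\begin{equation}
b=\min(1,1/\rho),\qquad \F=(2b-b^2)\,\X,\qquad
k(z)=\frac1{[1+(|z|-r/2)_+]^2},\qquad K(z)=\int_0^zk\,dz' .
\end{equation}
Then $|\F|=\varphi(\rho)$, where $\varphi(t)=t$ for $t\le1$ and $\varphi(t)=2-1/t$ for $t\ge1$. The function $\varphi$ is increasing, concave, and continuously differentiable. Since $\dv\F=2b$, the field
\begin{equation}
\U=\big(k\F,\,-2Kb\big)=\nabla\times(K\,\F\times\ez)
\label{U}
\end{equation}
is incompressible. It is bounded, Lipschitz continuous, and mirror symmetric in $z$, and its vector potential is bounded. For $|z|\ge r/2$ we have $|K|=r/2+1-\sqrt k$. As $r\le1$, it follows that for all $z$
\begin{equation}
K\le\tfrac32-\sqrt k .
\label{Kb}
\end{equation}

{\it Every longitudinal increment of $\U$ at unit distance is at most $1$.} For the proof, label the end points $(\X_1,z_1)$ and $(\X_2,z_2)$ such that $\rho_1\le\rho_2$. By mirror symmetry we may assume $z_1+z_2\ge0$. Let $d=|\X_2-\X_1|$ and $h=|z_2-z_1|$, so that $d^2+h^2=1$. If $d=0$, the increment is negative because $K$ is increasing. Otherwise let $\bm{t}=(\X_2-\X_1)/d$ and $P=\F\cdot\bm{t}$. With subscripts denoting values at the end points, the increment is
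\begin{equation}
f=d\,(k_2P_2-k_1P_1)-2(z_2-z_1)(K_2b_2-K_1b_1).
\label{f}
\end{equation}
Note that $P_2>0$, because $\X_2\cdot\bm{t}=(\rho_2^2-\rho_1^2+d^2)/2d$.

We need three properties of the horizontal field. First, let $P'$ be the derivative of $P$ along $\bm{t}$. For $\rho\le1$ we have $P\le1$ and $P'=1$. For $\rho>1$, with $\gamma=\bm{t}\cdot\X/\rho$,
\begin{equation}
P=(2-b)\gamma,\qquad P'=b^2\gamma^2+(2b-b^2)(1-\gamma^2)\le1,
\end{equation}
and
\begin{equation}
(2-P)^2-P'=(1-\gamma)\big[4-4(1-b)\gamma-b(2-b)(1+\gamma)\big]\ge0 .
\end{equation}
The last inequality holds because the bracket decreases with $\gamma$ and equals $2b^2$ at $\gamma=1$. Since $\varphi'=1$ where $\varphi\le1$ and $\varphi'=(2-\varphi)^2$ where $\varphi\ge1$, the derivative of $\varphi^{-1}(P)$ along $\bm{t}$ is at most $1$. Hence
\begin{equation}
P_2\le\varphi(a+d)\le P_1+d,\qquad a=\varphi^{-1}(P_1).
\label{p1}
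\end{equation}
Second, $\rho_1\le\rho_2\le\rho_1+d$ implies
\begin{equation}
0\le w\equiv b_1-b_2\le\frac d{1+d}.
\label{p2}
\end{equation}
Third, put $L=2b-b^2=1-(1-b)^2$. Then $L_2\le L_1\le1$ and $L_2\le1-w^2$, so that
\begin{equation}
d\,(P_2-P_1)=\frac{L_1+L_2}2\,d^2+\frac{(L_2-L_1)(\rho_2^2-\rho_1^2)}2\le d^2\left(1-\frac{w^2}2\right).
\label{p3}
\end{equation}

{\it Case $z_1\ge z_2$.} Here $z_1\ge|z_2|$. Thus $K_1\ge|K_2|$, and the second term of eq.\ (\ref{f}) is not positive. Moreover $k_1\ge k_2/(1+h)^2$. If $P_1\le0$, then $f\le d(P_2-P_1)\le d^2\le1$. If $P_1>0$, then $a>0$, and eq.\ (\ref{p1}) gives $f\le k_2G(a)$ with
\begin{equation}
G(a)=d\left[\varphi(a+d)-\frac{\varphi(a)}{(1+h)^2}\right].
\end{equation}
It suffices to show $G\le1$. For $a\le1$ we bound the concave function $\varphi(a+d)$ by the tangent of $\varphi$ at $1+h$. The terms containing $a$ cancel, and
\begin{equation}
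G(a)\le\frac{2hd}{1+h}+\frac{d^2}{(1+h)^2}=\frac{2hd+1-h}{1+h}\le1 .
\end{equation}
For $a\ge1$ the derivative $G'(a)$ has the sign of $ah-d$. So $G$ is bounded there by the larger of $G(1)$ and $G(\infty)=2hd(2+h)/(1+h)^2$. Using $d\le(5-3h)/4$ (Cauchy-Schwarz) and $h^3\ge(3h-1)/4$, we find
\begin{equation}
2(1+h)^2\,[1-G(\infty)]\ge2-6h+3h^2+3h^3\ge3h^2-\frac{15}4h+\frac54>0,
\end{equation}
since the quadratic has the discriminant $-15/16$.

{\it Case $z_1<z_2$.} Now $z_2\ge|z_1|$, so $k_2\le k_1$ and $K_2\ge K_1$. Eq.\ (\ref{f}) gives $f\le k_1d(P_2-P_1)+2hK_1w$. With $\tau=\sqrt{k_1}\in(0,1]$ and eqs.\ (\ref{Kb}) and (\ref{p3}),
\begin{equation}
f\le\tau^2d^2\left(1-\frac{w^2}2\right)+(3-2\tau)\,hw .
\end{equation}
The right hand side is convex in $\tau$, so we only have to check $\tau=0$ and $\tau=1$.

For $\tau=0$ we need $3hw\le1$. By eq.\ (\ref{p2}) this follows from $9d^2(1-d)\le1+d$. For $d\le4/5$ the left hand side is at most $9d/4$, and for $d\ge4/5$ it is at most $9/5$. Either bound is at most $1+d$ in its range.

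For $\tau=1$ we need $hw\le h^2+d^2w^2/2$. If $d\le h$, this follows from $w\le d\le h$. If $d\ge h$, then $d^2\ge1/2$, and it follows from $hw\le h^2+w^2/4$. This completes the proof that $f\le1$.

\subsection{The jets}

There is room to spare on the unit segments which leave $\A$ downwards. We have $\U(\A)=r\ez$. In a direction $\n$ with $n_z=-c<0$, eq.\ (\ref{U}) gives the increment
\begin{equation}
\frac{1-c^2}{(1+c)^2}-\frac{2c^2}{1+c}=1-2c .
\label{room}
\end{equation}
Adding a velocity $\lambda\ez$ at the point $\A$, with $0\le\lambda\le2$, raises this increment by $\lambda c$ and so keeps it at most $1$. It does not raise the increments in directions with $n_z\ge0$. By symmetry we may add $-\lambda\ez$ at $\B$. For $\lambda=2$, the increment between $\A$ and $\B$ becomes $-(4+2r)$.

These point changes can be approximated by incompressible jets. Fix a small $\delta$ with $0<\delta<r/4$. Choose a smooth, compactly supported, radial function $q(\X)$ with $q(0)=2$, $-\delta/2\le q\le2$, and zero integral. The radial solution $\bm{Q}$ of $\dv\bm{Q}=q$ is then smooth and compactly supported. Choose also a smooth $\chi(z)$, supported in $|z|<\delta/2$, with $0\le\chi\le1$ and $\chi(0)=1$. The field
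\begin{equation}
\J=\big(-\kappa\,\chi'(z)\,\bm{Q}(\X/\kappa),\ \chi(z)\,q(\X/\kappa)\big)
\end{equation}
is incompressible, and $\J(0)=2\ez$. For small enough $\kappa$ it is supported in $|\x|<\delta$, and all its values lie within $\delta$ of the set $\{\lambda\ez:0\le\lambda\le2\}$.

Now take $\U(\x)+\J(\x-\A)-\J(\x-\B)$. If a unit segment has exactly one end in a jet, its increment is at most $1+O(\delta)$, by eq.\ (\ref{room}), the remarks after it, and the Lipschitz continuity of $\U$. If it has one end in each jet, it points upwards from the lower to the upper one, and the jets raise its increment by at most $O(\delta)$. Both ends cannot lie in the same jet. Hence all unit increments are at most $1+O(\delta)$.

It remains to make the field homogeneous and isotropic. Multiply the vector potential in eq.\ (\ref{U}) by $\psi(\delta\x)$, where $\psi$ is smooth and compactly supported, $0\le\psi\le1$, and $\psi=1$ on the unit ball. This replaces $\U$ by $\psi(\delta\x)\U+O(\delta)$, uniformly in $\x$, and changes nothing within unit distance of the jets. As $\U$ is bounded and $\psi(\delta\x)$ varies by $O(\delta)$ over a unit distance, the bound $1+O(\delta)$ survives. Smooth the whole field so finely that it changes by less than $\delta$. Then repeat it periodically, with gaps wider than $1$ between the copies. Finally, apply a uniformly random shift and a uniformly random orthogonal transformation.

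The resulting field always has $v(1)\le1+O(\delta)$. By continuity, $v(r)\le-(4+2r)+O(\delta)$ with positive probability. Therefore
\begin{equation}
\liminf_{p\to\infty}\left[\frac{D_p^-(r)}{D_p^+(1)}\right]^{1/p}\ge4+2r-O(\delta),
\end{equation}
which proves the assertion. These fields are admissible initial data for the Navier-Stokes equation. We do not claim that developed turbulence comes close to them.

\section{Orders below one}

The restriction to $p\ge1$ cannot be removed. {\it For each $0<p<1$, the ratio $D_p^-(1)/D_p^+(1)$ can be arbitrarily small or large for smooth, homogeneous, isotropic, incompressible fields.} The reason is that thin fast jets can carry the compensating flux without contributing to low moments. Such jets are familiar from convex integration \cite{mod18}.

Let $S(z)$ be a smooth sawtooth of large period $N$, with $|S|\le N$ and with $S'=1$ outside one interval of unit length per period. Consider the compressible field $\uu_0=S(z)\ez$. Its unit increment in direction $\e$ equals $(\e\cdot\ez)^2$, except with probability at most $3/N$, and it never exceeds $2N$ in size. Thus
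\begin{equation}
D_p^+\ge\frac{1-3/N}{2p+1},\qquad D_p^-\le3\cdot2^pN^{p-1},
\end{equation}
and $D_p^-/D_p^+\to0$ as $N\to\infty$.

Now let $m(\X)\ge0$ be smooth and periodic, with mean $1$, and supported on an area fraction $\beta$. Let $\bm{G}$ be a smooth periodic solution of $\dv\bm{G}=1-m$. The field
\begin{equation}
\uu=\big(-j^{-1}S'(z)\,\bm{G}(j\X),\ S(z)\,[1-m(j\X)]\big)
\end{equation}
is incompressible. H\"older's inequality gives $\la m^p\ra\le\beta^{1-p}$, so
\begin{equation}
\la|\uu-\uu_0|^p\ra\le N^p\beta^{1-p}+O(j^{-p}).
\end{equation}
At fixed $N$ this becomes as small as we please if we first choose $\beta$ small and then $j$ large. For $p<1$ one has $|(t+t')_\pm^p-t_\pm^p|\le|t'|^p$, so the moments $D_p^\pm$ of $\uu$ approach those of $\uu_0$. Random shifts and orthogonal transformations give homogeneity and isotropy, and reversing $\uu$ inverts the ratio.

\section{Summary}

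A flux balance for a capsule shows that compression and stretching in a homogeneous incompressible flow control each other, with the constant $4+2r/s$. For $r\le s$ this is the smallest constant valid at all orders, and the range $p\ge1$ cannot be enlarged. The two signs therefore share their asymptotic scaling exponents and ESS exponents. The large scale dichotomy between $D_3^*$ and $D_3$ found numerically in ref.\ \cite{glr97} holds in general. The rule drawn from it can be relaxed, because one sign of the increments does as well as the modulus, up to the factors in eq.\ (\ref{tol}).

These results are kinematic. They do not show that Navier-Stokes turbulence obeys ESS, nor that $\zeta_3^*=1$, and they do not cover plots of one signed odd moment against another. Also, the bounds (\ref{chord}) and (\ref{xi}) are not small for the one or two decades of scaling available today. Different slopes for the two signs can therefore still be measured. At any order $p\ge1$, however, such a difference in direction averaged data must disappear as the scaling range grows.

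\end{document}
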